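\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}[1]{\mathrm{op}(#1)}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sus}{\mathsf{S}}
\newcommand{\tK}{\widetilde{K}}

\begin{document}

\title{Products, nilpotence and computable type}
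\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amir and Hoyrup proved that computable type is not preserved by products, using a $9$-dimensional simplicial complex and the circle. We determine when it is preserved, for finite simplicial complexes and pairs. All the finite products of members of a family have computable type if and only if a single Morava K-theory detects all the local maps of the family. The maximal classes closed under products correspond bijectively to these theories, and it is decidable whether all the powers of a complex have computable type. We also find all the dimensions in which a product of two factors can lose the property: the minimal ones are $(3,3)$, $(2,7)$ and $(1,8)$.
\end{abstract}

\section{Introduction}

A compact metrizable space has \emph{computable type} if each of its semicomputable copies in the Hilbert cube is computable. Spheres have this property by a theorem of Miller \cite{Miller02}, and so do closed manifolds by the work of Iljazovi\'c \cite{Iljazovic13}. \v{C}elar and Iljazovi\'c \cite{CI21} asked whether it passes to products.

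Amir and Hoyrup \cite{AH22} characterized the finite simplicial complexes having computable type by a surjection property of their stars. In \cite{AH23} they translated this property into the essentiality of finitely many maps to spheres, which we call the \emph{local maps} of the complex. They deduced that computable type is decidable, and they answered the question negatively: there is a complex $X$ of dimension $9$ that has computable type, while $X\times\Sp_1$ does not. As far as we know, this is the strongest result on the question to date. It does not tell which products have computable type, nor how small a counter-example can be. This article solves both problems for finite simplicial complexes and pairs.

The main result is a classification. Let $\K$ consist of rational cohomology and the Morava K-theories $K(p,n)$, where $p$ is a prime and $1\leq n\leq\infty$. The theory $K(p,\infty)$ is ordinary cohomology modulo $p$. We prove that all the finite products of members of a family of complexes have computable type if and only if one theory $K\in\K$ is non-zero on all their local maps (Theorem \ref{thm_main}). No theory can be omitted: each $K$ defines a maximal class of complexes that have computable type and is closed under products, and these classes are distinct (Theorem \ref{thm_maximal}). Ordinary cohomology suffices up to dimension $4$, but not in dimension $5$.

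The second result makes the counter-example optimal. For $1\leq a\leq b$, products of two factors of dimensions at most $a$ and $b$ preserve computable type exactly when $a=1$ and $b\leq 7$, or $a=2$ and $b\leq 6$ (Theorem \ref{thm_dimensions}). The least dimension of a product that loses computable type is therefore $6$, to be compared with $10$ in \cite{AH23}. Factors of dimension $3$ already realize every possible pattern of failures (Theorem \ref{thm_patterns}). For instance, for each $k\geq 1$ there is a $3$-dimensional complex whose powers have computable type up to the $k$th, and no further. Although there is no bound on the first failing power, one can decide whether such a power exists (Theorem \ref{thm_decidable}).

Several ideas come from earlier work. The reduction to collapsing maps, the use of joins to describe products locally and the construction of examples from mapping cones are due to Amir and Hoyrup \cite{AH23}. The deep ingredient of the classification is the nilpotence theorem of Devinatz, Hopkins and Smith \cite{DHS88,HS98}. The set $\K$ is the spectrum of the category of finite spectra in the sense of Balmer \cite{Balmer10}, and our reduction to finite families amounts to the compactness of its constructible topology. The stunted lens spaces of Section \ref{sec_lens} also appear in J.~Smith's construction of finite complexes of type $n$ (see Chapter 6 of \cite{Ravenel92}). The use of coprime torsion against products goes back to Pontryagin \cite{Pontryagin30}, in dimension theory.

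Section \ref{sec_local} introduces local maps and computes them for products. Section \ref{sec_classes} proves the classification, and Section \ref{sec_counter} builds the optimal counter-examples. Section \ref{sec_applications} contains applications to powers, and Section \ref{sec_conclusion} concludes. The results from homotopy theory that we need are stated in the appendix.

\subsection{Preliminaries}

A compact subset of $[0,1]^\N$ is \textbf{semicomputable} if the finite families of rational balls covering it can be computably enumerated. It is \textbf{computable} if, in addition, the rational balls meeting it can be computably enumerated. We say that $(X,A)$ has \textbf{computable type} if $Y$ is computable whenever $(Y,B)$ is a copy of $(X,A)$ in $[0,1]^\N$ with $Y$ and $B$ semicomputable.

A \textbf{complex} is a non-empty finite simplicial complex, and a \textbf{facet} is a maximal simplex. We write $\op{\sigma}$ for a simplex $\sigma$ minus its proper faces. In this article a \textbf{pair} $P=(X,A)$ consists of a complex $X$ without isolated vertices and a possibly empty subcomplex $A$ with empty interior, i.e.\ containing no facet of $X$. We let $\dim P=\dim X$, and identify $X$ with $(X,\emptyset)$. The product
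\[
(X_1,A_1)\times(X_2,A_2)=(X_1\times X_2,\ A_1\times X_2\cup X_1\times A_2)
\]
is again a pair, once the products of simplices are triangulated in the standard way, without new vertices.

\subsubsection{Maps and joins}

Maps are continuous and homotopies are free. A map is \textbf{essential} if it is not null-homotopic. We write $g*g'$ for the join of two maps and $g^{*k}$ for a join power. The $k$-fold suspension of $g$ is $\sus^kg=g*\id_{\Sp_{k-1}}$. A map between complexes can always be made pointed, and it is then null-homotopic in the free sense if and only if it is in the pointed sense. Up to homotopy equivalences, $\sus g$ is the reduced suspension $\Sigma g$, and $g*g'$ is $\Sigma g\wedge g'$.

We write $g\preceq g'$ if $g$ is homotopic to $u\circ g'\circ h$ for some maps $u$ and $h$. We write $g\sim g'$ if $g\preceq g'$ and $g'\preceq g$. If $g\preceq g'$, then $g*f\preceq g'*f$ for every $f$, and $g'$ is essential whenever $g$ is. A join having a null-homotopic factor is null-homotopic, because it factors through a cone up to homotopy.

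Let $U$ be an open subset of a complex $M$, homeomorphic to $\R^n$. Its \textbf{collapsing map} $q_U:M\to U\cup\{\infty\}\cong\Sp_n$ sends $M\setminus U$ to $\infty$. If $V\subseteq U$ is another such set, then $q_V=u\circ q_U$ where $u$ has degree $\pm1$, so $q_V\sim q_U$. For a facet $C$ of $M$, we abbreviate $q_{\op{C}}$ to $q_C$.

\section{Local maps}\label{sec_local}

\subsection{Definition and first properties}

Let $(X,A)$ be a pair and $v$ a vertex of $X$, with closed star $T_v$ and link $L_v$. Let
\[
M_v=L_v\cup(T_v\cap A).
\]
This complex contains no facet of $X$, so $\dim M_v<\dim X$. If $\sigma$ is a facet of $X$ containing $v$, then the face of $\sigma$ opposite to $v$ is a facet of $M_v$.

\begin{definition}
The \textbf{local map} at $(v,\sigma)$ is the collapsing map $q_C:M_v\to\Sp_{\dim C}$, where $C$ is the face of $\sigma$ opposite to $v$.
\end{definition}

Only one result from computability theory is needed.

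\begin{theorem}[Theorem 3.1 in \cite{AH22}]\label{thm_AH}
A pair has computable type if and only if, for every vertex $v$, every map $T_v\to T_v$ which is the identity on $M_v$ is surjective.\footnote{In \cite{AH22}, the free vertices of $X$ are assumed to lie in $A$. If one of them does not, then both conditions fail. Indeed, pushing the free end inwards provides the computable witnesses from which \cite{AH22} builds a semicomputable copy that is not computable.}
\end{theorem}

The next statement is essentially Theorem 4.1 in \cite{AH23}. We include a proof, which also covers links having isolated points.

\begin{proposition}[Computable type vs local maps]\label{prop_local}
A pair has computable type if and only if all its local maps are essential. Moreover, the local map at $(v,\sigma)$ is equivalent under $\sim$ to the inclusions $M_v\to T_v\setminus\op{\sigma}$ and $M_v\to T_v\setminus\{z\}$, for any $z\in\op{\sigma}$.
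\end{proposition}
\begin{proof}
The space $T_v\setminus\{z\}$ deformation retracts to $T_v\setminus\op{\sigma}$. The latter is the union of $\op{C}$ and the contractible subcomplex $v*(L_v\setminus\op{C})$. Collapsing that subcomplex is a homotopy equivalence to $\Sp_{\dim C}$, and its restriction to $M_v$ is $q_C$. This proves the second assertion.

The sets $\op{\sigma}$ have a dense union in $T_v$, so a non-surjective self-map of $T_v$ misses a point of one of them. The condition of Theorem \ref{thm_AH} therefore fails exactly when some inclusion $M_v\to T_v\setminus\{z\}$ extends to $T_v$. As $T_v$ is contractible and $(T_v,M_v)$ has the homotopy extension property, the inclusion extends if and only if it is null-homotopic.
\end{proof}

\subsection{Local maps of a product}

\begin{theorem}[Product formula]\label{thm_product}
Up to $\sim$, the local maps of $P_1\times\dots\times P_k$ are the joins $q_1*\dots*q_k$, where $q_i$ ranges over the local maps of $P_i$. The product has computable type if and only if all these joins are essential.
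\end{theorem}
\begin{proof}
By induction and Proposition \ref{prop_local}, it is enough to prove the first assertion for $k=2$. Let $v=(v_1,v_2)$ be a vertex of the product, and write $T_i,L_i,M_i$ for $T_{v_i},L_{v_i},M_{v_i}$. Both $T_v$ and $T_1\times T_2$ are cone neighborhoods of $v$, with bases $L_v$ and $L_1\times T_2\cup T_1\times L_2$. Rescaling each ray from $v$ gives a homeomorphism $T_v\to T_1\times T_2$. An open segment from $v$ to the base lies in one product of open simplices, so this homeomorphism sends $M_v$ onto $M_1\times T_2\cup T_1\times M_2$.

A facet $\sigma\ni v$ of the product lies in $\sigma_1\times\sigma_2$ for some facets $\sigma_i\ni v_i$, and all choices of $\sigma_1,\sigma_2$ occur. A point of $\op{\sigma}$ is sent to a point $z\in\op{\sigma_1}\times\op{\sigma_2}$. Let $W_i=T_i\setminus\op{\sigma_i}$. The space $(T_1\times T_2)\setminus\{z\}$ deformation retracts to $W_1\times T_2\cup T_1\times W_2$. By Proposition \ref{prop_local}, the local map at $(v,\sigma)$ is equivalent to the inclusion
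\begin{equation}\label{eq_inclusion}
M_1\times T_2\cup T_1\times M_2\ \longrightarrow\ W_1\times T_2\cup T_1\times W_2.
\end{equation}

For non-empty subcomplexes $B_i\subseteq T_i$, consider the double mapping cylinder of
\[
B_1\times T_2\longleftarrow B_1\times B_2\longrightarrow T_1\times B_2.
\]
Its projection to $B_1\times T_2\cup T_1\times B_2$ is a homotopy equivalence. So is its projection to $B_1*B_2$, because $T_1$ and $T_2$ are contractible. Both projections are natural with respect to inclusions. Hence \eqref{eq_inclusion} is equivalent to the join of the inclusions $M_i\to W_i$, which are equivalent to the local maps at $(v_i,\sigma_i)$.
\end{proof}

\begin{example}[Spheres]\label{ex_sphere}
The local maps of $\Sp_k$, triangulated as the boundary of a simplex, are equivalent to $\id_{\Sp_{k-1}}$. Thus $P\times\Sp_k$ has computable type if and only if $\sus^kq$ is essential for every local map $q$ of $P$.
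\end{example}

\subsection{Prescribing the local maps}

Most local maps are redundant, in the following sense.

\begin{definition}
A \textbf{basis} of a pair is a finite set $\mathcal{B}$ of maps such that every local map $q$ satisfies $g\preceq q$ for some $g\in\mathcal{B}$, and every $g\in\mathcal{B}$ satisfies $q\preceq g$ for some local map $q$.
\end{definition}

In the criteria of Proposition \ref{prop_local}, Theorem \ref{thm_product} and Example \ref{ex_sphere}, the local maps of each pair can be replaced by any basis.

\begin{lemma}[Suspension]\label{lem_suspension}
Let $L$ be a complex without isolated vertices. The maps $q_C:L\to\Sp_{\dim C}$, for $C$ a facet of $L$, form a basis of $\sus L$.
\end{lemma}
\begin{proof}
These maps are the local maps at the two poles. The other local maps are located at $(w,\nu*C)$, where $\nu$ is a pole and $w$ is a vertex of a facet $C$ of $L$. Let $L'$ be the link of $w$ in $L$, and $C'$ the face of $C$ opposite to $w$. The local map is $q_{\nu*C'}$, defined on $\sus L'$. Collapsing the complement of the open star of $w$ gives a map $h:L\to(w*L')/L'\cong\sus L'$. It identifies $\op{C}$ with the open cell $U=\op{C'}\times(-1,1)$, which contains $\op{\nu*C'}$. Therefore $q_C=q_U\circ h\preceq q_U\sim q_{\nu*C'}$.
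\end{proof}

The next construction is a variation on the spaces $X_f$ of \cite{AH23}.

\begin{lemma}[Realization]\label{lem_realization}
Let $F$ be a complex and $f:F\to\Sp_n$ a map, with $n\geq1$. There is a complex $R(f)$ of dimension $\max(\dim F,n)+2$ with a basis consisting of $\sus f$ and identity maps of spheres.
\end{lemma}
\begin{proof}
By simplicial approximation, we can assume that $f$ is a simplicial map to the boundary of an $(n+1)$-simplex $\Delta$. Let $D\supseteq\partial\Delta$ be its simplicial mapping cone (see Section 2.C in \cite{Hatcher02}), and let $L_0=D\cup\Delta$. The inclusion $D\to L_0$ and the map $q_\Delta:L_0\to L_0/D$ are two consecutive steps of the cofibration sequence of $f$. Therefore $L_0$ is homotopy equivalent to $\sus F$, and $q_\Delta\sim\sus f$.

For every facet $C\neq\Delta$ of $L_0$, attach a new cone over $\partial C$, and call $L$ the resulting complex. Folding each new cone onto its simplex $C$ gives a retraction $L\to L_0$ commuting with the maps $q_\Delta$. So we still have $q_\Delta\sim\sus f$ in $L$. Every other facet of $L$ lies in a sphere of the same dimension, formed by some $C$ and its new cone. Its collapsing map has degree $\pm1$ on that sphere, hence is equivalent to an identity map. We take $R(f)=\sus L$ and apply Lemma \ref{lem_suspension}.
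\end{proof}

\section{Classes closed under products}\label{sec_classes}

\subsection{The support of a pair}

Recall that $\K$ consists of $H\Q$ and the theories $K(p,n)$, $1\leq n\leq\infty$, with $K(p,\infty)=H\F_p$. Their properties are listed in Appendix \ref{app_morava}. We take the convention $p^\infty=\infty$.

\begin{definition}
A theory $K\in\K$ \textbf{detects} a map $g:E\to E'$ if $g^*:\tK^*(E')\to\tK^*(E)$ is non-zero. The \textbf{support} $\supp(P)$ of a pair $P$ is the set of $K\in\K$ that detect all the local maps of $P$.
\end{definition}

A detected map is essential. If $K$ detects $g$ and $g\preceq g'$, then $K$ detects $g'$, so the support can be computed from any basis. By the K\"unneth formula,
\begin{equation}\label{eq_kunneth}
K\text{ detects }g*g'\iff K\text{ detects both }g\text{ and }g'.
\end{equation}
Together with Theorem \ref{thm_product}, this gives $\supp(P\times P')=\supp(P)\cap\supp(P')$.

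For a given local map, only finitely many theories matter.

\begin{lemma}\label{lem_finite}
Let $q$ be a local map of a pair of dimension $d$.
\begin{enumerate}
\item If $2p^n\geq d$, then $K(p,n)$ detects $q$ if and only if $H\F_p$ does.
\item For $p$ outside a finite set of primes, which can be computed from the pair, $H\F_p$ detects $q$ if and only if $H\Q$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q=q_C:M\to\Sp_m$ and $D=M\setminus\op{C}$. If $D$ is empty, then $q$ is constant and no theory detects it. Otherwise, the exact sequence of $(M,D)$ shows that the rank of $K^*(M)$ minus the rank of $K^*(D)$ is $1$ if $K$ detects $q$, and $-1$ if it does not.

If $2p^n\geq d$, then $M$ and $D$ have dimension less than $2p^n$. By property (K3) of the appendix, their ranks for $K(p,n)$ and $H\F_p$ agree. Their ranks for $H\F_p$ and $H\Q$ agree unless their integral homology has $p$-torsion.
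\end{proof}

\subsection{Nilpotence vs computable type}

\begin{theorem}[Products vs supports]\label{thm_main}
For a non-empty family $\mathcal{F}$ of pairs, the following conditions are equivalent:
\begin{enumerate}
\item Every finite product of members of $\mathcal{F}$, with repetitions allowed, has computable type,
\item Some $K\in\K$ belongs to the support of every member of $\mathcal{F}$.
\end{enumerate}
In particular, all the powers of a pair $P$ have computable type if and only if $\supp(P)\neq\emptyset$.
\end{theorem}
\begin{proof}
$2.\Rightarrow1.$ By \eqref{eq_kunneth}, $K$ detects every join of local maps of members of $\mathcal{F}$. These joins are therefore essential, and Theorem \ref{thm_product} applies.

$1.\Rightarrow2.$ Assume that condition 2 fails, so that each theory fails to detect some local map of some member of $\mathcal{F}$. We first show that finitely many local maps suffice.

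Choose a local map that $H\Q$ does not detect. By Lemma \ref{lem_finite}, the theories detecting it involve finitely many primes. For each of these primes $p$, choose a local map that $H\F_p$ does not detect. By the same lemma, $K(p,n)$ detects it for finitely many $n$ only. At this point, finitely many theories detect all the chosen maps, and we exclude each of them with one more map.

We obtain local maps $q_1,\dots,q_s$ of pairs $P_1,\dots,P_s\in\mathcal{F}$ such that no theory detects all of them. By \eqref{eq_kunneth}, no theory detects $g=q_1*\dots*q_s$. By the nilpotence theorem, in the form of Corollary \ref{cor_nilpotence}, $g^{*k}$ is null-homotopic for some $k$. Theorem \ref{thm_product} implies that $(P_1\times\dots\times P_s)^k$ does not have computable type.
\end{proof}

\subsection{A family of spaces}\label{sec_lens}

We now build complexes that separate the theories from each other. Let $p$ be a prime and $k\geq1$. Let $\Lambda_{p,k}$ be the $2k$-skeleton of the infinite lens space $B\Z/p$, with its standard structure having one cell in each dimension. For instance $\Lambda_{2,k}=\R\mathrm{P}^{2k}$. Concretely, $\Lambda_{p,k}$ is the quotient of the join of $k$ circles and $\Z/p$ by the free diagonal action of $\Z/p$. An equivariant triangulation, subdivided twice, descends to a triangulation in which the skeleta are subcomplexes.

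The $1$-skeleton is a circle $\Gamma$. Let $\Lambda^+_{p,k}$ be obtained by attaching a disk to $\Lambda_{p,k}$ along $\Gamma$. It is homotopy equivalent to $\Lambda_{p,k}/\Gamma$.

\begin{proposition}\label{prop_lens}
For every prime $p$, every $k\geq1$ and every finite $n\geq1$,
\begin{align*}
\supp(\sus\Lambda_{p,k})&=\{K(p,m):p^m>k\},\\
\supp(\sus\Lambda^+_{p,1})&=\K\setminus\{K(p,m):1\leq m\leq\infty\},\\
\supp(\sus\Lambda^+_{p,p^n})&=\{K(p,n)\}.
\end{align*}
\end{proposition}
\begin{proof}
Write $\Lambda=\Lambda_{p,k}$ and $\Lambda^+=\Lambda^+_{p,k}$. Let $c:\Lambda\to\Sp_{2k}$ and $c^+:\Lambda^+\to\Sp_{2k}$ be the collapsing maps of the top cell of $\Lambda$, and $e:\Lambda^+\to\Sp_2$ the collapsing map of the disk. The top cell is dense in $\Lambda$, so the interior of each facet lies in the top cell or in the open disk. By Lemma \ref{lem_suspension}, $\{c\}$ is a basis of $\sus\Lambda$ and $\{c^+,e\}$ is a basis of $\sus\Lambda^+$.

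We use the Atiyah--Hirzebruch spectral sequence of $K$. The image of $c^*$ is the column $E_\infty^{2k,*}$ for $\Lambda$, and similarly for $c^+$ and $\Lambda^+$. So $K$ detects these maps exactly when this column is non-zero. By the exact sequence of $(\Lambda^+,\Lambda)$, $K$ detects $e$ exactly when the restriction $\tK^*(\Lambda)\to\tK^*(\Gamma)$ is zero, i.e.\ when $E_\infty^{1,*}=0$ for $\Lambda$.

Assume first that $K$ is $H\Q$ or belongs to a prime other than $p$. The reduced integral homology of $\Lambda$ is a finite $p$-group, so $K$ detects $e$ and does not detect $c$. If $k\geq2$, then $H^{2k}(\Lambda^+;\Z)\cong\Z/p$, so $K$ does not detect $c^+$. If $k=1$, then $c^+$ is a homotopy equivalence and $K$ detects it.

Now let $K=K(p,m)$. A basis of $H^*(\Lambda;\F_p)$ is given by the classes $y^j$ ($0\leq j\leq k$) and $xy^j$ ($0\leq j<k$), where $x$ and $y$ have degrees $1$ and $2$. For finite $m$, the first differential has length $2p^m-1$. Up to a unit it is the Milnor operation $Q_m$, which satisfies
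\[
Q_m(xy^j)=y^{j+p^m}.
\]
If $p^m>k$, then the spectral sequence of $\Lambda$ has no non-zero differential, so $K$ detects $c$ and not $e$. If $p^m\leq k$, then $Q_m(x)\neq0$ and $y^k=Q_m(xy^{k-p^m})$, so $K$ detects $e$ and not $c$.

Finally, $H^*(\Lambda^+;\F_p)$ is the part of $H^*(\Lambda;\F_p)$ in degrees other than $1$. If $p^m<k$, then it contains $xy^{k-p^m}$, so $y^k$ is killed and $K$ does not detect $c^+$. If $p^m\geq k$, then a differential reaching degree $2k$ would start in degree at most $1$. There is no such non-zero differential, so $K$ detects $c^+$.

Thus $K(p,m)$ detects both $c^+$ and $e$ if and only if $p^m=k$. The three formulas follow.
\end{proof}

\subsection{Maximal classes}

Say that a class of pairs is \textbf{productive} if it is closed under products and all its members have computable type. For $K\in\K$, let $\mathcal{C}_K$ be the class of pairs whose support contains $K$.

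\begin{theorem}[Classification]\label{thm_maximal}
The map $K\mapsto\mathcal{C}_K$ is a bijection from $\K$ to the maximal productive classes, and every productive class is contained in one of them.
\end{theorem}
\begin{proof}
Each $\mathcal{C}_K$ is productive by \eqref{eq_kunneth} and Theorem \ref{thm_product}. Every productive class is contained in some $\mathcal{C}_K$ by Theorem \ref{thm_main}. It remains to find, for $K\neq K'$, a complex in $\mathcal{C}_K\setminus\mathcal{C}_{K'}$. We use Proposition \ref{prop_lens}. If $K=K(p,n)$ with $n$ finite, take $\sus\Lambda^+_{p,p^n}$. If $K=K(p,\infty)$, take $\sus\Lambda_{p,k}$ with $k$ sufficiently large. If $K=H\Q$ and $K'=K(p,m)$, take $\sus\Lambda^+_{p,1}$.
\end{proof}

\begin{remark}
By maximality, $K\in\supp(P)$ if and only if $P^k\times P'$ has computable type for all $k\geq1$ and $P'\in\mathcal{C}_K$. In particular, the support does not depend on the triangulation.
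\end{remark}

\section{Counter-examples}\label{sec_counter}

\subsection{Factors of dimension three}

For $m\geq1$, let $N_m$ be a circle with a $2$-cell attached by the $m$-fold covering map, and let $Z_m=\sus N_m$. It is a complex of dimension $3$.

\begin{lemma}\label{lem_moore}
The product $Z_{m_1}\times\dots\times Z_{m_k}$ has computable type if and only if $\gcd(m_1,\dots,m_k)>1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_suspension}, the collapsing map $c_m:N_m\to\Sp_2$ of the $2$-cell forms a basis of $Z_m$. The join $c_{m_1}*\dots*c_{m_k}$ maps a complex of dimension $3k-1$ to $\Sp_{3k-1}$. The top integral cohomology group of that complex is
\[
\Z/m_1\otimes\dots\otimes\Z/m_k\cong\Z/\gcd(m_1,\dots,m_k),
\]
and it is generated by the pullback of the generator of $H^{3k-1}(\Sp_{3k-1};\Z)$. By Hopf's classification theorem, the join is essential if and only if this group is non-zero. We conclude by Theorem \ref{thm_product}.
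\end{proof}

\begin{example}\label{ex_23}
The complexes $Z_2=\sus\R\mathrm{P}^2$ and $Z_3$ have computable type, as do all their powers. The product $Z_2\times Z_3$ does not.
\end{example}

Given pairs $P_1,\dots,P_r$, consider the non-zero vectors $k\in\N^r$ such that $P_1^{k_1}\times\dots\times P_r^{k_r}$ has computable type. They form a downward closed subset of $\N^r\setminus\{0\}$, because the factors of an essential join are essential. There is no other constraint.

\begin{theorem}[All patterns occur]\label{thm_patterns}
Let $E$ be a downward closed subset of $\N^r\setminus\{0\}$. There exist complexes $X_1,\dots,X_r$ of dimension $3$ such that, for every non-zero $k\in\N^r$, the product $X_1^{k_1}\times\dots\times X_r^{k_r}$ has computable type if and only if $k\in E$.
\end{theorem}
\begin{proof}
By Dickson's lemma, the complement of $E$ in $\N^r\setminus\{0\}$ has a finite set $G$ of minimal elements. Choose disjoint finite sets $V_g$, for $g\in G$, whose elements are colored by $1,\dots,r$, with $g_i$ elements of color $i$ in $V_g$. Let $V$ be their union together with one extra element of each color. Call $W\subseteq V$ \emph{admissible} if it contains no $V_g$, and assign distinct primes $p_W$ to the admissible sets. For $t\in V$, let $m(t)$ be the product of the primes $p_W$ such that $t\in W$. The numbers $m(t)$, for $t$ in a non-empty set $W$, have a common prime factor if and only if $W$ is admissible.

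Let $X_i$ be the disjoint union of the complexes $Z_{m(t)}$, for $t$ of color $i$. A component of $X_1^{k_1}\times\dots\times X_r^{k_r}$ is given by a choice of $k_i$ elements of color $i$ for each $i$, with repetitions allowed. By Lemma \ref{lem_moore}, it has computable type if and only if the chosen elements form an admissible set. A non-admissible choice exists if and only if $k\geq g$ for some $g\in G$, i.e.\ $k\notin E$. Finally, by Proposition \ref{prop_local}, a complex has computable type if and only if its components do.
\end{proof}

\subsection{The smallest dimensions}

\begin{theorem}[Optimal dimensions]\label{thm_dimensions}
For $1\leq a\leq b$, the following conditions are equivalent:
\begin{enumerate}
\item If $P$ and $P'$ have computable type, $\dim P\leq a$ and $\dim P'\leq b$, then $P\times P'$ has computable type,
\item Either $a=1$ and $b\leq7$, or $a=2$ and $b\leq6$.
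\end{enumerate}
When they fail, there is a counter-example consisting of two complexes.
\end{theorem}

The proof requires knowing exactly when suspension can kill a local map.

\begin{lemma}\label{lem_stable}
Let $q$ be an essential local map of a pair of dimension $d$. If $d\leq7$, then $\sus q$ is essential. If $d\leq6$, then $\sus^jq$ is essential for all $j$.
\end{lemma}
\begin{proof}
Write $q=q_C:M\to\Sp_n$, where $\dim M\leq d-1\leq6$.

If $n\leq2$, then we claim that $q$ is non-zero on reduced integral cohomology, so that all its suspensions are essential. This is clear for $n=0$, and for $n=1$ because $\Sp_1=K(\Z,1)$. For $n=2$ we follow the argument of Section 4 in \cite{AH23}. Let $D=M\setminus\op{C}$ and assume that $q^*=0$. By exactness, $H^1(D;\Z)\to H^1(\partial C;\Z)$ is onto, so some map $D\to\partial C$ has degree $1$ on $\partial C$. The homotopy extension property turns it into a retraction $D\to\partial C$, which extends to a retraction $M\to C$. The map $q$ factors through this retraction. It is therefore null-homotopic, a contradiction.

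If $n=3$, then $\sus q$ is essential by property (S2) of the appendix. When $d\leq6$, it maps a complex of dimension at most $6$ to $\Sp_4$, so its suspensions are essential by (S1).

If $n\geq4$, then $\dim M\leq2n-2$ and all the suspensions of $q$ are essential by (S1).
\end{proof}

\begin{proposition}\label{prop_seven}
There is a complex $X$ of dimension $7$ such that $X$ and $X\times\Sp_1$ have computable type, while $X\times\Sp_2$ and $X\times\Sp_1\times\Sp_1$ do not.
\end{proposition}
\begin{proof}
Let $F$ be $\Sp_4$ with a $5$-cell attached by a map of degree $4$, and let $c:F\to\Sp_5$ collapse $\Sp_4$. Let $\gamma$ generate $\pi_5(\Sp_2)\cong\Z/2$, and let $f=\gamma\circ c:F\to\Sp_2$. In the cofibration sequence of $F$, the map that follows $c$ is a self-map of $\Sp_5$ of degree $\pm4$. Hence $\sus^jf$ is null-homotopic if and only if $\Sigma^j\gamma$ is divisible by $4$ in $\pi_{5+j}(\Sp_{2+j})$.

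We use (S3). The class $\Sigma\gamma$ is the element $6$ of $\Z/12$, which is not divisible by $4$, so $\sus f$ is essential. Its target is $\Sp_3$, so $\sus^2f$ is essential by (S2). The class $\Sigma^3\gamma$ has order at most $2$ in $\Z/24$, hence is divisible by $4$, so $\sus^3f$ is null-homotopic.

Let $X=R(f)$ be given by Lemma \ref{lem_realization}. It has dimension $7$, and a basis made of $\sus f$ and identity maps. By Theorem \ref{thm_product} and Example \ref{ex_sphere}, the four spaces of the statement have computable type if and only if $\sus f$, $\sus^2f$, $\sus^3f$ and $\sus^3f$, respectively, are essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dimensions}]
$2.\Rightarrow1.$ Let $q:M\to\Sp_m$ and $q'$ be local maps of $P$ and $P'$. Both are essential, $m<a\leq2$ and $\dim M\leq1$. If $m=0$, then $q$ is onto and has a section. If $m=1$, then $q$ is non-zero on $H_1$, so the corresponding edge lies on a simple cycle of the graph $M$, on which $q$ has degree $\pm1$. In both cases $\id_{\Sp_m}\preceq q$, so $\sus^{m+1}q'\preceq q*q'$. As $m+1\leq a$, Lemma \ref{lem_stable} shows that $\sus^{m+1}q'$ is essential. Therefore $q*q'$ is essential, and Theorem \ref{thm_product} applies.

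$1.\Rightarrow2.$ Assume that condition 2 fails, and let $X$ be given by Proposition \ref{prop_seven}. If $a\geq3$, use Example \ref{ex_23}. If $a=2$ and $b\geq7$, use $\Sp_2$ and $X$. If $a=1$ and $b\geq8$, use $\Sp_1$ and $X\times\Sp_1$.
\end{proof}

\subsection{Factors that preserve computable type}

The complex $X\times\Sp_1$ of Proposition \ref{prop_seven} has a local map $q'$ such that $\sus q'$ is null-homotopic. Any local map $q:M\to\Sp_m$ satisfies $q\preceq\id_{\Sp_m}$, so $q*q'$ is null-homotopic. This $8$-dimensional complex thus has computable type, but its product with \emph{any} pair does not.

To set this phenomenon aside, say that $P$ has \textbf{stable computable type} if $P\times\Sp_k$ has computable type for all $k\geq1$. By Example \ref{ex_sphere}, it means that all the suspensions of all its local maps are essential. By Lemma \ref{lem_stable}, it is equivalent to computable type up to dimension $6$.

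\begin{theorem}\label{thm_safe}
For a pair $P$, the following conditions are equivalent:
\begin{enumerate}
\item $P\times P'$ has computable type for every pair $P'$ having stable computable type,
\item Every local map of $P$ has a suspension that admits a right inverse up to homotopy.
\end{enumerate}
\end{theorem}
\begin{proof}
$2.\Rightarrow1.$ Let $q$ and $q'$ be local maps of $P$ and $P'$. One has $\id_{\Sp_n}\preceq\sus^jq$ for some $j$ and $n$. Hence $\sus^{n+1}q'\preceq\sus^j(q*q')$, and $q*q'$ is essential.

$1.\Rightarrow2.$ We use Spanier--Whitehead duality, written $Z\mapsto Z^\vee$. Let $q:M\to\Sp_m$ be a local map with no stable right inverse, and let $\iota:\Sp_m\to Z$ be its cofiber in the category of finite spectra. By exactness $\iota\neq0$, so its dual $\iota^\vee:Z^\vee\to\Sp_{-m}$ is non-zero. The map $q\wedge\iota^\vee:M\wedge Z^\vee\to\Sp_0$ is adjoint to $\iota\circ q=0$, so it is zero.

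Represent a suspension of $\iota^\vee$ by a map $f$ from a complex to a sphere of positive dimension. All the suspensions of $f$ are essential. After suspending $f$ enough, $q*f$ is null-homotopic. Then $R(f)$ has stable computable type, and $P\times R(f)$ does not have computable type.
\end{proof}

\section{Applications to powers}\label{sec_applications}

\subsection{Cycles vs powers}

For a field $\F$, cohomology with coefficients in $\F$ detects a local map $q_C$ on $M_v$ exactly when $C$ has a non-zero coefficient in some reduced simplicial cycle of $M_v$ over $\F$. In low dimensions, Theorem \ref{thm_main} becomes a statement of linear algebra.

\begin{corollary}
Let $\dim P\leq4$. All the powers of $P$ have computable type if and only if there is one field $\F$, either $\Q$ or some $\F_p$, such that for each vertex $v$, each facet of $L_v$ has a non-zero coefficient in a reduced cycle of $M_v$ over $\F$.
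\end{corollary}
\begin{proof}
One always has $2p^n\geq4$. By Lemma \ref{lem_finite}, a non-empty support contains $H\Q$ or some $H\F_p$. We conclude by Theorem \ref{thm_main}.
\end{proof}

The dimension assumption cannot be weakened.

\begin{example}
Attach a disk to $\R\mathrm{P}^4$ along $\R\mathrm{P}^1$, and take the suspension. The result is $\sus\Lambda^+_{2,2}$, which has dimension $5$ and support $\{K(2,1)\}$. All its powers have computable type, but no field satisfies the condition of the corollary.

More generally, $\sus\Lambda^+_{p,p^n}$ has dimension $2p^n+1$. By Lemma \ref{lem_finite}, this is the least dimension of a pair with support $\{K(p,n)\}$.
\end{example}

\subsection{Decidability}

Computable type is decidable for a single pair (Corollary 6.2 in \cite{AH23}). Testing the powers one after the other only gives a semi-decision procedure, and Theorem \ref{thm_patterns} shows that the dimension does not bound the search. The classification provides a terminating algorithm.

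\begin{theorem}\label{thm_decidable}
Given a pair $P$, one can decide whether all its powers have computable type.
\end{theorem}
\begin{proof}
We have to decide whether $\supp(P)\neq\emptyset$. By Lemma \ref{lem_finite}, it is enough to test $H\Q$, a computable finite list of theories $H\F_p$, and the finitely many theories $K(p,n)$ with $2p^n<\dim P$. Ordinary cohomology is handled by linear algebra. It remains to decide whether $K=K(p,n)$, with $n$ finite, detects a given local map $q=q_C:M\to\Sp_m$.

If $m=0$, then $K$ detects $q$ if and only if $q$ is not constant. Otherwise, let $a:\partial C\to M\setminus\op{C}$ be the inclusion. The sequence
\[
\tK^{*}(M\setminus\op{C})\xrightarrow{\ a^*\ }\tK^{*}(\partial C)\cong\tK^{*+1}(\Sp_m)\xrightarrow{\ q^*\ }\tK^{*+1}(M)
\]
is exact and its middle term has rank $1$. So $K$ detects exactly one of $a$ and $q$.

Let $g$ be the join of all the local maps of $\sus\Lambda^+_{p,p^n}$. By Proposition \ref{prop_lens} and \eqref{eq_kunneth}, $K$ is the only theory detecting $g$. Consequently, one of the maps $q*g$ and $a*g$ is detected by $K$, and all its join powers are essential. The other one is detected by no theory, and has a null-homotopic join power by Corollary \ref{cor_nilpotence}.

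By Proposition \ref{prop_local}, all these maps can be replaced by explicit simplicial inclusions. Null-homotopy of a simplicial map $h:E\to E'$ is semi-decidable: search for a simplicial map from an iterated barycentric subdivision of the cone over $E$ to $E'$, whose restriction to $E$ is a simplicial approximation of $h$. We run this search in parallel on all the join powers of $q*g$ and $a*g$. It succeeds for exactly one of the two maps, and $K$ detects $q$ if and only if that map is $a*g$.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

A product of simplicial pairs can lose computable type in two ways. A local map can be killed by suspension, as in the example of Amir and Hoyrup, and this first happens for a factor of dimension $7$. Local maps that survive all suspensions can also annihilate each other, and this first happens for two factors of dimension $3$. A family avoids both failures in all its products exactly when one Morava K-theory detects all its local maps.

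Our arguments use the conical structure of simplicial complexes. We do not know whether a similar classification holds for compact absolute neighborhood retracts.

\begin{thebibliography}{99}

\bibitem{AH22} D.~E. Amir and M.~Hoyrup, Computability of finite simplicial complexes, \emph{ICALP 2022}, LIPIcs 229, 111:1--111:16. Numbering as in arXiv:2202.04945.

\bibitem{AH23} D.~E. Amir and M.~Hoyrup, The surjection property and computable type, arXiv:2306.14542 (2023).

\bibitem{Balmer10} P.~Balmer, Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings, \emph{Algebr. Geom. Topol.} 10 (2010), 1521--1563.

\bibitem{CI21} M.~\v{C}elar and Z.~Iljazovi\'c, Computability of products of chainable continua, \emph{Theory Comput. Syst.} 65 (2021), 410--427.

\bibitem{DHS88} E.~S. Devinatz, M.~J. Hopkins and J.~H. Smith, Nilpotence and stable homotopy theory I, \emph{Ann. of Math.} 128 (1988), 207--241.

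\bibitem{Hatcher02} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HS98} M.~J. Hopkins and J.~H. Smith, Nilpotence and stable homotopy theory II, \emph{Ann. of Math.} 148 (1998), 1--49.

\bibitem{Iljazovic13} Z.~Iljazovi\'c, Compact manifolds with computable boundaries, \emph{Log. Methods Comput. Sci.} 9(4) (2013).

\bibitem{Miller02} J.~S. Miller, Effectiveness for embedded spheres and balls, \emph{Electron. Notes Theor. Comput. Sci.} 66 (2002), 127--138.

\bibitem{Pontryagin30} L.~Pontryagin, Sur une hypoth\`ese fondamentale de la th\'eorie de la dimension, \emph{C. R. Acad. Sci. Paris} 190 (1930), 1105--1107.

\bibitem{Ravenel92} D.~C. Ravenel, \emph{Nilpotence and Periodicity in Stable Homotopy Theory}, Annals of Mathematics Studies 128, Princeton University Press, 1992.

\bibitem{Toda62} H.~Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Annals of Mathematics Studies 49, Princeton University Press, 1962.

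\bibitem{Yagita80} N.~Yagita, On the Steenrod algebra of Morava K-theory, \emph{J. London Math. Soc.} (2) 22 (1980), 423--438.

\end{thebibliography}

\appendix

\section{Suspension}

Let $M$ be a complex.
\begin{itemize}
\item[(S1)] If $n\geq2$ and $\dim M\leq2n-2$, then all the suspensions of an essential map $M\to\Sp_n$ are essential. This is Freudenthal's theorem: the map $\Sp_n\to\Omega\Sp_{n+1}$ is $(2n-1)$-connected, and the inequality is preserved by suspending.
\item[(S2)] The suspension of an essential map $M\to\Sp_3$ is essential. Indeed, $\Sp_3\simeq\Omega\mathbb{H}\mathrm{P}^\infty$ is a loop space, so $\Sp_3\to\Omega\Sigma\Sp_3$ has a left inverse up to homotopy.
\item[(S3)] One has $\pi_5(\Sp_2)\cong\Z/2$, $\pi_6(\Sp_3)\cong\Z/12$ and $\pi_8(\Sp_5)\cong\Z/24$. The generator of the first group is a composition of three Hopf maps, and its suspension is the element of order $2$ in the second group (Chapters V and XIV in \cite{Toda62}).
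\end{itemize}

\section{Morava K-theories and nilpotence}\label{app_morava}

For $1\leq n<\infty$, the coefficient ring of $K(p,n)$ is $\F_p[v_n^{\pm1}]$, where $v_n$ has degree $2-2p^n$ in cohomology. We use the following facts about $K\in\K$ and finite complexes (see \cite{Ravenel92,HS98}).
\begin{itemize}
\item[(K1)] Every graded module over the coefficient ring is free, and $\tK^*(E)$ is naturally dual to $\tK_*(E)$. There is a natural K\"unneth isomorphism $\tK^*(E\wedge E')\cong\tK^*(E)\otimes_{K^*}\tK^*(E')$.
\item[(K2)] In the Atiyah--Hirzebruch spectral sequence $H^*(E;\F_p)[v_n^{\pm1}]\Rightarrow K(p,n)^*(E)$, the first possibly non-zero differential has length $2p^n-1$, and is a unit multiple of the Milnor operation $Q_n$ \cite{Yagita80}.
\item[(K3)] If $\dim E<2p^n$, then this spectral sequence has no non-zero differential, so $K(p,n)^*(E)$ and $H^*(E;\F_p)$ have the same rank. Indeed, classes of degree $0$ come from the finite set $\pi_0(E)$ and support no differential, and any other differential lands in degree at least $2p^n$.
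\end{itemize}

\begin{theorem}[Nilpotence, Theorem 3(iii) in \cite{HS98}]
Let $g$ be a map from a finite spectrum to a $p$-local spectrum. Some smash power of $g$ is zero if and only if $g$ induces zero in rational homology and in $K(p,n)$-homology for all $1\leq n\leq\infty$.
\end{theorem}

We need a version for spaces, involving all the primes at once.

\begin{corollary}\label{cor_nilpotence}
If a map $g$ between complexes is detected by no $K\in\K$, then $g^{*k}$ is null-homotopic for some $k\geq1$.
\end{corollary}
\begin{proof}
Choose base points. By (K1), $g$ induces zero in all the corresponding homology theories. As it is rationally zero, its stable class has finite order $m$. Apply the nilpotence theorem at each prime $p$ dividing $m$. For sufficiently large $l$, the stable class of $g^{\wedge l}$ vanishes after localization at each of these primes. It is also killed by $m$, so it is zero. Hence $\Sigma^jg^{\wedge l}$ is null-homotopic for some $j\geq1$. So is
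\[
g^{*(l+j)}\sim\Sigma^{l-1}\big(\Sigma^jg^{\wedge l}\big)\wedge g^{\wedge j}.\qedhere
\]
\end{proof}

\end{document}
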